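\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cp}{\mathbb{C}}
\newcommand{\hp}{\mathbb{H}}
\newcommand{\p}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Which Paley--Wiener extremal functions satisfy a differential equation?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30D15, 12H05, 34M15, 41A44}

\begin{abstract}
We consider the extremal functions for evaluation at the origin in the Paley--Wiener space with exponent $p>0$ and weight $|x|^{d-1}$, $d>0$. For $p=1$ and integer $d$, Gon\c{c}alves, Radchenko, and Ramos, and independently Gorbachev, showed that the extremal function solves a third-order linear ODE with polynomial coefficients. We extend their equation to every real $d>0$, where its coefficient acquires an explicit integral term. We then find all pairs $(p,d)$ for which an extremal function satisfies any algebraic differential equation, linear or not. This happens exactly when $p=1$ and $d$ is an integer, when $p=2$, and when $p=d+1$. In the first case we also show that the known equations have the smallest possible order.
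\end{abstract}

\maketitle

\section{Introduction}
For real numbers $p,d>0$, let $PW^p_{d-1}$ be the space of entire functions of exponential type at most $1$ that belong to $L^p(\R,|x|^{d-1}{\rm d}x)$. The norm of evaluation at the origin in this space is determined by the extremal problem
\begin{equation}\label{def:problem}
I_{p,d}=\inf_{f\in PW^p_{d-1}\,:\,f(0)=1}\ \int_\R|f(x)|^p|x|^{d-1}\dd x .
\end{equation}
Throughout, $\p$ denotes an extremizer. One always exists, and for $p\ge1$ it is unique and even. If moreover $d$ is an integer, then $\p(|x|)$ is the radial extremizer for point evaluation in $PW^p(\R^d)$. For $p=1$ we follow \cite{GRR} in writing $\mathscr C_d=1/I_{1,d}$ and calling $\p=\p_d$ the \emph{H\"ormander--Bernhardsson function in dimension $d$}.

The unweighted problem was studied for general $p$ in \cite{BCOS,BOS}, and the constants $\mathscr C_d$ in \cite{DGT,Gor3}. Bondarenko, Ortega-Cerd\`a, Radchenko, and Seip \cite{BORS} discovered that $\p_1$ is governed by a linear differential equation with polynomial coefficients. Gorbachev \cite{Gor1} obtained such an equation for odd $d$, and all integers $d$ were then treated by Gon\c{c}alves, Radchenko, and Ramos \cite[Theorem 1]{GRR} and by Gorbachev \cite{Gor2}. Very recently, Ortega-Cerd\`a, Radchenko, and Seip \cite{ORS} described $\p$ by a conformal map for $d=1$ and all $p>0$. They report finding no counterpart of the theory in \cite{BORS} even for the promising exponents $p=2/3,2/4,2/5,\dots$, and remark that $p=1$ appears to be unique in this respect.

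Our purpose is to settle, for the whole range of $p$ and $d$, when such equations exist. We first remove the integrality assumption from \cite[Theorem 1]{GRR}.

\begin{theorem}\label{thm:ode}
Let $d>0$ be real. Write $\p_d(z)^{-2}=\sum_{j\ge0}\alpha_jz^{2j}$ near the origin, let $P(z)=\sum_{0\le j\le d}\alpha_jz^{2j}$, and for $\re z>0$ put
\[
r(z)=-z^{2d+2}+\frac{d^2}{4\mathscr C_d^2}\bigg(P(z)-\frac{2\sin\pi d}{\pi}\,z^{2d+2}\int_0^\infty\frac{\p_d(iy)^{-2}-P(iy)}{y^{2d+1}(y^2+z^2)}\dd y\bigg).
\]
Then, in the right half-plane, $f=\p_d$ satisfies
\begin{equation}\label{eq:linear}
z^{2d+2}f'''+3(d+1)z^{2d+1}f''+\big((d+1)(2d+1)z^{2d}-r\big)f'-\tfrac12r'f=0
\end{equation}
and
\begin{equation}\label{eq:quadratic}
2fz^{d+1}(z^{d+1}f')'-(z^{d+1}f')^2=rf^2-\frac{d^2}{4\mathscr C_d^2}.
\end{equation}
\end{theorem}

For integer $d$ the integral term drops out, and we recover the equations of \cite{GRR}. One may ask whether some other equation, perhaps nonlinear or of higher order, has polynomial coefficients when $d$ is not an integer or $p\neq1$. Our main result answers this completely. Recall that $f$ is \emph{differentially algebraic} if $Q(z,f,f',\dots,f^{(n)})=0$ for some $n$ and some nonzero complex polynomial $Q$.

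\begin{theorem}\label{thm:main}
Let $p,d>0$ be real and let $\p$ be any extremizer of \eqref{def:problem}. The following are equivalent:
\begin{enumerate}
\item[(i)] $\p$ satisfies a nontrivial linear differential equation with polynomial coefficients;
\item[(ii)] $\p$ is differentially algebraic;
\item[(iii)] $p=1$ and $d$ is an integer, or $p=2$, or $p=d+1$.
\end{enumerate}
If $p=2$ then $\p(z)=\Gamma(d/2+1)(2/z)^{d/2}J_{d/2}(z)$, and if $p=d+1$ then $\p(z)=(\sin z)/z$.
\end{theorem}

In particular, the extremal function of the classical space $PW^p(\R)$ satisfies no algebraic differential equation unless $p=1$ or $p=2$. The same then holds for any $\Phi$ with $\p(z)=\Phi(z)\Phi(-z)$, so the differential equation of \cite{BORS} has no analogue for the exponents singled out in \cite{ORS}. Our method also shows that the equations of \cite{GRR} cannot be simplified.

\begin{theorem}\label{thm:minimal}
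If $d$ is a positive integer, then $\p_d$ and $\p_d'$ are algebraically independent over $\cp(z)$. Hence every algebraic differential equation for $\p_d$ becomes an identity once $f'',f''',\dots$ are eliminated by \eqref{eq:quadratic}, and no nontrivial linear equation for $\p_d$ with polynomial coefficients has order less than three.
\end{theorem}

The arguments in \cite{GRR,Gor2} factor $\p_d$ according to the parity of $d$. We use no factorization, and obtain Theorem \ref{thm:ode} by compensating for the branching of $z^{2d+2}$ with a Hankel integral. For Theorem \ref{thm:main}, we write $z^{d+1}\p^p$ as a constant multiple of $\sin^p\theta/\theta'$, where the \emph{phase} $\theta$ is a conformal map onto a half-plane. For $d=1$ this construction is due to \cite{ORS}, and Sections \ref{sec:prelim} and \ref{sec:phase} adapt it, with proofs, to the weighted problem. The main new work is in Section \ref{sec:trans}, where we show that a differential equation for $\theta$ can have only very few infinitesimal symmetries of the form $g(\theta)\partial_\theta$, while the extremal problem supplies too many unless (iii) holds. The underlying principle is Lie's observation that finite-dimensional Lie algebras of vector fields on a line have dimension at most three. See Casale \cite{C} for its role in the differential Galois theory of germs of diffeomorphisms.

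\section{Preliminaries}\label{sec:prelim}
We write $z=x+iy$ and denote the upper half-plane by $\hp$. We use standard facts about the Cartwright class \cite[Lectures 16--17]{Lev}, and the fact that an entire quotient of functions of exponential type is of exponential type \cite[p.~22]{K}.

\subsection{Basic properties of the extremizers}
Any $f\in PW^p_{d-1}$ satisfies $\int_\R\log^+|f(x)|(1+x^2)^{-1}{\rm d}x<\infty$. Thus $\log|f(z)|-|y|$ is at most the Poisson integral of $\log|f|$, and Jensen's inequality gives
\[
|z|^{d-1}|f(z)|^p\le\frac{e^{p|y|}}{\pi|y|}\int_\R|f(t)|^p|t|^{d-1}\dd t .
\]
Taking logarithms and averaging over unit discs, we see that a minimizing sequence is uniformly $O((1+|z|)^{1/p}e^{|y|})$. By Montel's theorem and Fatou's lemma, an extremizer $\p$ exists.

This function is real on $\R$, since otherwise $\frac12(\p(z)+\overline{\p(\bar z)})$ would do better. Its type is exactly $1$, by dilation. Its zeros are real, since replacing a factor $1-z/t$, $t\notin\R$, with $1-z\re(1/t)$ decreases the integral. Hence $\log|\p|-|y|$ equals the Poisson integral of $\log|\p|$. Put $\ell=\p'/\p$. By interior estimates for harmonic functions,
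\begin{equation}\label{eq:asymp}
\log|\p(z)|=|y|+o(|z|),\qquad\ell(z)\to\mp i,\qquad\ell'(z)\to0
\end{equation}
as $z\to\infty$ in any sector $\ep<\pm\arg z<\pi-\ep$. We denote the positive zeros by $t_1,t_2,\dots$ in increasing order. The Cartwright--Levinson theorem gives $t_n\sim\pi n$. We also set
\[
t_0=0,\qquad w(x)=|\p(x)|^p|x|^{d-1},\qquad I=I_{p,d}=\int_\R w(x)\dd x.
\]
For $d=1$ the next lemma is contained in \cite{BCOS,ORS}.

\begin{lemma}\label{lem:zeros}
Every zero $t$ of $\p$ is simple and satisfies $\displaystyle\int_\R\frac{xw(x)}{x-t}\dd x=0$.
\end{lemma}
\begin{proof}
Let $k$ be the multiplicity of $t$. The substitution $u=1-t/x$ turns $w(x)\dd x$ into $|u|^{kp}\rho(u)\dd u$, where $\rho\geq0$ is smooth and positive near $0$.

Suppose $k\ge2$. The function $h(u)=|1-u^{-2}|^p-1$ is positive for $u^2<1/2$ and negative for $u^2>1/2$. Comparing $\p$ with $\p(z)(1-\ep^2z^2/(z-t)^2)$ gives $\int_\R h(u)|u|^{kp}\rho(\ep u)\dd u\ge0$. Let $\ep\to0$, using dominated convergence where $h>0$ and Fatou's lemma elsewhere. We get $\int_\R h(u)|u|^{kp}\dd u\ge0$. As $h(u)\sim-pu^{-2}$ at infinity, this forces $kp<1$. In particular $p<1$, so the identity
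\[
\int_{1/R}^R|u-u^{-1}|^p\dd u=\int_1^R(u-u^{-1})^p(1+u^{-2})\dd u=\frac{(R-R^{-1})^{p+1}}{p+1}
\]
shows that $\int_\R h(u)|u|^p\dd u=0$. We arrive at the contradiction
\[
\int_\R h(u)|u|^{kp}\dd u=\int_\R h(u)|u|^p\big(|u|^{(k-1)p}-2^{-(k-1)p/2}\big)\dd u<0 .
\]
Thus $k=1$. The competitors $\p(z)(1-\ep z/(z-t))$ show that $\int_\R|u-\ep|^p\rho(u)\dd u$ is minimal at $\ep=0$. This expression is differentiable there because $|u|^{p-1}$ is locally integrable, and the vanishing of its derivative is the stated identity.
\end{proof}

For $p>1$ the extremizer is unique by strict convexity. For $p=1$, two extremizers have the same sign because their average is extremal. They therefore have the same zeros, and their ratio $e^{bz}$ equals $1$ by \eqref{eq:asymp}. So $\p$ is unique and even whenever $p\ge1$.

\subsection{The Cauchy transform}
In $\hp$ we define
\[
U(z)=z^{d+1}\p(z)^p,\qquad Y=\frac{U'}{U}=\frac{d+1}{z}+p\,\ell,\qquad F(z)=\int_z^{i\infty}\frac{{\rm d}\xi}{U(\xi)},
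\]
with $\log U$ real on $(0,t_1)$. Then $\arg U=-\pi pn$ on $(t_n,t_{n+1})$, and $Y$ is meromorphic in $\cp$. For $z\notin\R$ let
\[
H(z)=\int_\R\frac{zt}{t-z}\,w(t)\dd t=\int_\R\Big(\frac{t^2}{t-z}-t\Big)w(t)\dd t .
\]
This function maps $\hp$ into $\hp$. Since $t^2w(t)$ is locally H\"older continuous, $H$ has continuous boundary values from either side of $\R$, and those from above satisfy $\im H=\pi|U|$. The boundary values vanish at $0$ and, by Lemma \ref{lem:zeros}, at the zeros of $\p$. The following extends \cite[Lemma 3.1]{ORS}.

\begin{proposition}\label{prop:cauchy}
We have $H=cUF$ in $\hp$, where $c=d\cdot I$.
\end{proposition}
\begin{proof}
Let $B=H'-YH$ in $\cp\setminus\R$. On an interval $J$ between consecutive zeros of $x\p(x)$, the function $|U|$ extends holomorphically to a solution $U_J$ of $U_J'=YU_J$, and $H|_\hp$ continues across $J$ as $H+2\pi iU_J$. Hence $B$ is holomorphic across $J$. At an endpoint $t$ of $J$ both $H$ and $U_J$ tend to $0$, so Cauchy's estimate gives $B(z)=o(|z-t|^{-1})$. Thus $B$ is entire.

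The inequality $|t|/|t-z|\le|z|/|y|$ for real $t$ and the Hadamard product of $\p$ give
\[
|H|\le I|z|^2/|y|,\qquad|H'|\le I|z|^2/y^2,\qquad|Y|\lesssim(1+|z|^2)/|y| .
\]
So $|B|\lesssim(1+|z|)^4/y^2$. Since $|z^2-R^2|=2R|y|$ on the circle $|z|=R$, the maximum principle applied to $(z^2-R^2)^2B$ shows that $B$ is a polynomial. By dominated convergence, both $H(iy)/(iy)$ and $H'(iy)$ tend to $0$ as $y\to\infty$ and to $I$ as $y\to0$. With \eqref{eq:asymp}, the first limit shows that $B$ is constant. The second gives $B=I-(d+1)I=-c$. Therefore $(H/U)'=-c/U$, and it remains to note that $H/U\to0$ at $i\infty$.
\end{proof}

It follows that $\im(e^{-i\pi pn}F)=\pi/c$ on $(t_n,t_{n+1})$. When $p$ is an integer, the jump of $\im F$ at $t_n$ is $\pi$ times the residue of $1/U$. For $n\ge1$ we obtain
\begin{align}
t_n^{d+1}\p'(t_n)&=(-1)^nc/2&&\text{if }p=1,\label{eq:res1}\\
t_n\p''(t_n)+(d+1)\p'(t_n)&=0&&\text{if }p=2.\label{eq:res2}
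\end{align}
Identity \eqref{eq:res1} is derived in another way in \cite[Section 3]{GRR}.

\section{The Phase Function}\label{sec:phase}
Following \cite{ORS}, we compare $U$ with a periodic model. In $\hp$ let $U_0(\zeta)=\sin^p\zeta$, with $\log U_0$ real on $(0,\pi)$, and put
\[
F_0(\zeta)=\int_\zeta^{i\infty}\frac{{\rm d}\xi}{\sin^p\xi},\qquad H_0=c_0U_0F_0,\qquad c_0=\pi\Big(\int_0^\infty\frac{{\rm d}t}{\cosh^pt}\Big)^{-1}.
\]
The function $H_0$ is a power series in $e^{2i\zeta}$. It is bounded and continuous in $\overline\hp$, and vanishes on $\pi\mathbb Z$. On $(0,\pi)$ we have $\im F_0=\im F_0(\pi/2)=\pi/c_0$. Hence $\im H_0=\pi|U_0|$ on $\R$, and $H_0$ maps $\hp$ into $\hp$.

\begin{proposition}\label{prop:phase}
There is a univalent function $Z$ on $\Pi=\{\re\zeta>3\pi/2\}$ that is real and increasing on $\Pi\cap\R$, satisfies $Z(\pi n)=t_n$ for $n\ge2$, and maps $\Pi\cap\hp$ into $\hp$, with
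\[
cF(Z(\zeta))=c_0F_0(\zeta),\qquad\zeta\in\Pi\cap\hp .
\]
\end{proposition}
\begin{proof}
Let $W=-i(\log H-\log U-\log\pi)$ in $\hp$, with $0<\arg H<\pi$. Then $e^{iW}=cF/\pi$, and $W'=ic/H$ has positive real part. So $W$ is univalent. We shall identify the right-hand part of $\Omega=W(\hp)$.

Along a trajectory of $\dot z=H(z)/c$, the value $W(z)$ moves vertically upwards at unit speed. Trajectories exist for all positive times (compare \cite{BP}), because their hyperbolic speed does not increase. Indeed, by the Schwarz--Pick lemma,
\[
c\,\frac{{\rm d}}{{\rm d}t}\log\frac{|H(z)|}{y}=\re H'(z)-\frac{\im H(z)}{y}\le0 .
\]
Consequently $\Omega=\{u+iv:v>b(u)\}$ for some function $b:\R\to[-\infty,\infty]$.

The function $W$ continues analytically across $(t_n,t_{n+1})$, still with $\re W'>0$. On this interval $\beta=\arg H$ satisfies $|H|\sin\beta=\pi|U|$. Hence
\begin{equation}\label{eq:arc}
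W=\pi pn+\beta+i\log\sin\beta\qquad\text{on }(t_n,t_{n+1}),
\end{equation}
and $\beta$ is strictly increasing there. Let $n\ge1$. If $p\ge1$, then $|F|\to\infty$ at $t_n$, so $\im W\to-\infty$ and $\sin\beta\to0$. If $p<1$, then $F$ has a finite limit at $t_n$, of modulus at least $\pi/c$, so $W$ has a finite limit too. In that case \eqref{eq:arc} shows that $\beta(t_n-)$ and $\beta(t_n+)$ have the same sine and differ by $\pi p$. In both cases $\beta$ runs over $(\beta_0,\pi-\beta_0)$ on $(t_n,t_{n+1})$, where $\beta_0=\frac\pi2\max(1-p,0)$.

No boundary value of the univalent function $W$ lies in $\Omega$. On the other hand, for $x\in(t_n,t_{n+1})$, the images of small semicircles about $x$ cross the vertical line through $W(x)$ and shrink to $W(x)$. Thus $b(\pi pn+\beta)=\log\sin\beta$ for $\beta_0<\beta<\pi-\beta_0$. Semicircles about $t_n$ show in the same way that $b=\log\sin\beta_0$ on $[\pi p(n-1)+\pi-\beta_0,\ \pi pn+\beta_0]$, where $\log0=-\infty$. So for $u>u_1:=\pi p+\pi/2$ the value $b(u)$ depends only on $p$ and $u$.

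All of this applies equally to $U_0,F_0,H_0,c_0$, with $\pi n$ in place of $t_n$. It produces a univalent map $W_0$ whose image agrees with $\Omega$ in the half-plane $u>u_1$. On the line $\re\zeta=3\pi/2$ we have $\arg H_0=\pi/2$ and $\arg U_0=-\pi p$, so that $\re W_0=u_1$. Since $\re W_0'>0$, we conclude that $W_0(\Pi\cap\hp)\subset\Omega$, and we define $Z=W^{-1}\circ W_0$ on $\Pi\cap\hp$.

By \eqref{eq:arc}, $W_0$ and $W$ map $(\pi n,\pi n+\pi)$ and $(t_n,t_{n+1})$ onto the same arc, and both are conformal across these intervals. So $Z$ extends to $\Pi\cap(\pi n,\pi n+\pi)$ and maps it increasingly into $(t_n,t_{n+1})$, onto it when $n\ge2$. By reflection, $Z$ becomes univalent in $\Pi\setminus\pi\mathbb Z$. An isolated singularity of a univalent function is not essential, and $Z\to t_n$ along the real axis at $\pi n$. The singularities are therefore removable.
\end{proof}

We call $\theta=Z^{-1}$ the \emph{phase} of $\p$, and write $\mathcal D=Z(\Pi\cap\hp)$. Differentiating $cF=c_0F_0(\theta)$ gives $U=(c/c_0)\sin^p\theta/\theta'$ in $\mathcal D$. With $q=e^{2i\theta}$, it follows that
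\begin{equation}\label{eq:Y}
Y=p\,\theta'\cot\theta-\frac{\theta''}{\theta'}=p\,\frac{q'}{q-1}+\Big(1-\frac p2\Big)\frac{q'}{q}-\frac{q''}{q'} .
\end{equation}

\begin{lemma}\label{lem:decay}
Let $A\in\cp[z,\theta',\theta'',\dots]$. If $A(Z(2\pi+iy))$ decays exponentially as $y\to+\infty$, then $A=0$. Consequently, the functions $e^{i\lambda\theta}$, $\lambda\in\R$, are linearly independent over the field $K=\cp(z,\theta',\theta'',\dots)$.
\end{lemma}
\begin{proof}
Consider the holomorphic functions on $\Pi$ that grow at most polynomially in each half-plane $\re\zeta\ge3\pi/2+\ep$. They form a ring closed under differentiation. It contains $Z$ and $1/Z'$ by Koebe's distortion theorem, and therefore it contains $A\circ Z$. So $\zeta^{-m}A(Z(\zeta))$ is bounded in $\re\zeta\ge2\pi$ for some $m$. Its logarithmic integral over the boundary line is $-\infty$, so it vanishes identically. For the last claim, clear denominators in a linear relation and apply the first claim to the coefficient with the smallest $\lambda$.
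\end{proof}

\section{The Differential Equation: Proof of Theorem \ref{thm:ode}}\label{sec:ode}
Let $p=1$ and $a=c/2=d/(2\mathscr C_d)$. We \emph{define} $r$ in $\re z>0$ by \eqref{eq:quadratic} with $f=\p$, and then compute it. In terms of $\partial=z^{d+1}\frac{\rm d}{{\rm d}z}$,
\[
r\p^2=2\p\,\partial^2\p-(\partial\p)^2+a^2,\qquad\text{so that}\qquad\partial(r\p^2)=2\p\,\partial^3\p .
\]
The second identity, divided by $2z^{d+1}\p$, is \eqref{eq:linear}. Together with \eqref{eq:res1}, the two identities show that $r\p^2$ vanishes at least twice at each $t_n$, as in the classical argument of Bank and Laine \cite{BL}. Hence $r$ is holomorphic in $\re z>0$. Since $\p$ is even, we can write
\[
\frac{r(z)}{z^{2d+2}}=M(z^2)+a^2G(z^2),
\]
where
\[
M(z^2)=2\ell'(z)+\ell(z)^2+\frac{2(d+1)}{z}\ell(z),\qquad G(s)=s^{-d-1}\p(\sqrt s)^{-2}.
\]
The function $M$ is meromorphic in $\cp$ with poles only at the points $t_n^2$, and $M+a^2G$ is holomorphic in $\cp\setminus(-\infty,0]$.

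For $0<\ep<t_1^2$ let $\Gamma_\ep$ be the positively oriented boundary of the $\ep$-neighborhood of $(-\infty,0]$, and put
\[
T_\ep(s)=\frac1{2\pi i}\int_{\Gamma_\ep}\frac{G(\sigma)}{s-\sigma}\dd\sigma .
\]
The integral converges rapidly by \eqref{eq:asymp}. Its values for $s$ outside $\Gamma_\ep$ do not depend on $\ep$, and define a holomorphic function $T$ on $\cp\setminus(-\infty,0]$. Inside $\Gamma_\ep$ the residue theorem gives $T=T_\ep+G$. Therefore $B=M+a^2(G-T)$ is entire.

Fix $\ep<t_1^2/3$. Outside $\Gamma_{2\ep}$ the function $T=T_\ep$ is bounded, and inside it $G-T=-T_{3\ep}$ is bounded. Hence $\p(z)^2B(z^2)$ has exponential type, and so does $B(z^2)$. By \eqref{eq:asymp}, $B(z^2)\to-1$ along the four rays $\arg z=\pm\pi/4,\pm3\pi/4$. The Phragm\'en--Lindel\"of principle yields $B=-1$, that is,
\[
r(z)=-z^{2d+2}+a^2z^{2d+2}T(z^2).
\]
To evaluate $T$, split $\p(\sqrt\sigma)^{-2}$ into $P(\sqrt\sigma)$ and a remainder. Closing the contour to the right, we see that the first part contributes $s^{-d-1}P(\sqrt s)$. The remainder is $O(|\sigma|^{\lfloor d\rfloor+1})$ at $0$ and $O(|\sigma|^{\lfloor d\rfloor})$ at $-\infty$, so for this part the contour may be collapsed onto the negative axis. It contributes
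\[
\frac{\sin\pi(d+1)}{\pi}\int_0^\infty\frac{\p(i\sqrt u)^{-2}-P(i\sqrt u)}{u^{d+1}(s+u)}\dd u .
\]
The substitution $u=y^2$ gives the stated formula for $r$.\qed

\section{Differential Transcendence: Proof of Theorems \ref{thm:main} and \ref{thm:minimal}}\label{sec:trans}

\subsection{The three families}
Clearly (i) implies (ii). Let us check that (iii) implies (i). For $p=1$ and integer $d$ this is Theorem \ref{thm:ode}.

For $p=2$, evenness and \eqref{eq:res2} show that $(\p''+(d+1)\p'/z)/\p$ is entire. It has exponential type and tends to $-1$ along non-real rays by \eqref{eq:asymp}, so it equals $-1$. Thus $z\p''+(d+1)\p'+z\p=0$, and $\p$ is the stated Bessel function.

For $p=d+1$, let $S(z)=(\sin z)/z$, and let $f\in PW^p_{d-1}$ satisfy $f(0)=1$. By H\"older's inequality $g=(f-S)/z$ is integrable on $\R$, so its Fourier transform vanishes outside $(-1,1)$. The continuous $2\pi$-periodic function $|\sin x|^{p-2}\sin x$ has mean zero. Approximating it by its Fej\'er means, we find
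\[
\int_\R(f-S)|S|^{p-2}S\,|x|^{d-1}\dd x=\int_\R g(x)|\sin x|^{p-2}\sin x\dd x=0
\]
(compare \cite[(1.3)]{ORS}). By convexity $\p=S$, which solves $zf''+2f'+zf=0$.

It remains to show that (ii) implies (iii). \emph{From now on we assume that $\p$ is differentially algebraic.}

\subsection{Variations of the phase}
We work with three differential fields of meromorphic functions on $\mathcal D$:
\[
N=\cp(z,Y,Y',\dots),\qquad K=\cp(z,\theta',\theta'',\dots),\qquad E=\cp(z,q,q',\dots).
\]
By \eqref{eq:Y} we have $E=K(q)=N(q,\theta')$. Our assumption implies that $N$ has finite transcendence degree over $\cp(z)$, and hence so do $E$ and $K$. The elements of $N$ are meromorphic in $\cp$ and of order at most $1$. By Lemma \ref{lem:decay}, $q$ is transcendental over $K$.

A \emph{variation} of a differential field containing $\cp(z)$ will mean a derivation, with values in a differential extension field, that vanishes on $\cp(z)$ and commutes with ${\rm d}/{\rm d}z$. We shall use repeatedly that derivations extend uniquely to algebraic extensions. If $\delta$ is a variation of $E$ and $\eta=\delta q/(2iq)$, then \eqref{eq:Y} gives
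\begin{equation}\label{eq:deltaY}
\delta\theta'=\eta',\qquad\delta Y=\Big(p\,\eta\cot\theta-\frac{\eta'}{\theta'}\Big)' .
\end{equation}
Since $q$ is transcendental over $K$, there is a variation $\delta_0$ of $E$ with $\delta_0|_K=0$ and $\delta_0q=2iq$. It corresponds to $\eta=1$, so $\delta_0Y=(p\cot\theta)'$.

\begin{lemma}\label{lem:extend}
A variation of $N$ whose values are meromorphic in $\mathcal D$ extends to a variation of $E$ whose values are meromorphic in some disc in $\mathcal D$. If $E$ is not algebraic over $N$, then the zero variation has a nonzero extension.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_s$ be a transcendence basis of $E$ over $N$. An extension of $\delta$ as a derivation is given by an arbitrary choice of $\xi_j=\delta x_j$. Its commutator with ${\rm d}/{\rm d}z$ is a derivation vanishing on $N$, so it is zero exactly when $\xi_j'=\delta(x_j')$ for all $j$. The right-hand sides are affine functions of $\xi_1,\dots,\xi_s$ with meromorphic coefficients. On a disc free of poles of these coefficients, this linear system can be solved with arbitrary initial values.
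\end{proof}

Let $\nu\ge1$ be minimal such that $\theta',\dots,\theta^{(\nu)}$ are algebraically dependent over $\cp(z)$. Then $K$ has transcendence degree $\nu-1$ over $\cp(z)$. Let $Q(z,\theta',\dots,\theta^{(\nu)})=0$ be an irreducible polynomial relation, and consider its linearization
\[
\LL\eta=\sum_{j=1}^\nu\frac{\partial Q}{\partial\theta^{(j)}}\,\eta^{(j)} .
\]
This operator has order exactly $\nu$, and its coefficients lie in $\cp[z,\theta',\theta'',\dots]$. If a variation of $K$ sends $\theta'$ to $\eta'$, then $\LL\eta=0$. Conversely, suppose that $\LL\eta=0$. The derivation of $K$ over $\cp(z)$ defined by $\delta\theta^{(j)}=\eta^{(j)}$ for $1\le j<\nu$ then satisfies $\delta\theta^{(\nu)}=\eta^{(\nu)}$ as well. It commutes with ${\rm d}/{\rm d}z$ on a transcendence basis, so it is a variation.

The next lemma is the key step. By an \emph{exponential series} we mean a sum $g(\zeta)=\sum_{j\geq1}g_je^{i\lambda_j\zeta}$, with real exponents $\lambda_1<\lambda_2<\cdots$, that converges absolutely in $\hp$.

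\begin{lemma}\label{lem:rigid}
The set $\Lambda=\{\lambda\in\R:\LL e^{i\lambda\theta}=0\}$ has at most $\nu$ elements, contains $0$, and is contained in $\{0,\kappa,-\kappa\}$ for some $\kappa>0$. If $g$ is an exponential series and $\LL(g\circ\theta)=0$ on some disc in $\mathcal D$, then only exponents in $\Lambda$ occur in $g$. In particular, $g$ is entire.
\end{lemma}
\begin{proof}
The first two claims are clear. By Lemma \ref{lem:decay}, the ring $\mathcal R=\sum_{\mu\in\R}Ke^{i\mu\theta}$ is a direct sum. For $\lambda\in\Lambda$, let $D_\lambda$ be the variation of $K$ with $D_\lambda\theta'=(e^{i\lambda\theta})'$. Its values lie in $Ke^{i\lambda\theta}$. The rule
\[
D_\lambda e^{i\mu\theta}=i\mu\,e^{i(\lambda+\mu)\theta}
\]
extends it to a derivation $\mathcal R\to\mathcal R$, which still commutes with ${\rm d}/{\rm d}z$. For $\lambda,\mu\in\Lambda$, the commutator $[D_\lambda,D_\mu]$ therefore restricts to a variation of $K$, and
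\[
[D_\lambda,D_\mu]\,\theta'=i(\mu-\lambda)\big(e^{i(\lambda+\mu)\theta}\big)' .
\]
So the sum of two distinct elements of $\Lambda$ lies in $\Lambda$. A finite set with this property has at most one positive and at most one negative element, and if it has both, their sum is zero.

Now subtract from $g$ its terms with exponent in $\Lambda$. If something remains, let $\lambda\notin\Lambda$ be its smallest exponent. Then $A=e^{-i\lambda\theta}\LL e^{i\lambda\theta}$ is a nonzero element of $\cp[z,\theta',\theta'',\dots]$. All elements of this ring grow at most polynomially along $Z(2\pi+iy)$, so the equation $\LL(g\circ\theta)=0$, which holds throughout $\mathcal D$, forces $A$ to decay exponentially there. This contradicts Lemma \ref{lem:decay}.
\end{proof}

\begin{lemma}\label{lem:algebraic}
Suppose that $q$ is transcendental over $N$. Then $p=1$ or $p=2$, and in the first case $\Lambda=\{0,1,-1\}$.
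\end{lemma}
\begin{proof}
By Lemma \ref{lem:extend} there is a nonzero variation $\delta$ of $E$ that vanishes on $N$. Write $\delta q/(2iq)=g\circ\theta$ on a disc, so that $g\neq0$ and $\LL(g\circ\theta)=0$. By \eqref{eq:deltaY},
\begin{equation}\label{eq:g}
g'(\zeta)\sin\zeta-p\,g(\zeta)\cos\zeta=b\sin\zeta
\end{equation}
for some constant $b$. Thus $g$ is a linear combination of $U_0$ and $U_0F_0$, and so it is an exponential series. Lemma \ref{lem:rigid} gives $g=g_0+g_+e^{i\kappa\zeta}+g_-e^{-i\kappa\zeta}$, and \eqref{eq:g} becomes
\[
\sum_\pm g_\pm\Big(\frac{\kappa-p}{2}e^{\pm i(\kappa+1)\zeta}-\frac{\kappa+p}{2}e^{\pm i(\kappa-1)\zeta}\Big)=p\,g_0\cos\zeta+b\sin\zeta .
\]
The coefficients $g_\pm$ cannot both vanish, since then $g=0$. The frequencies $\pm(\kappa+1)$ give $\kappa=p$. The remaining terms can balance only if $\kappa-1\in\{0,1\}$. If $p=1$, we find $g_+=-g_-\ne0$, so that $\pm1\in\Lambda$.
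\end{proof}

\subsection{Local exponents and the case \texorpdfstring{$p<1$}{p<1}}\label{sec:local}
Suppose that $q$ is algebraic over $N$. At every $z_0\in\cp$ its minimal polynomial has a root in the field of Puiseux series. This root, which we also call $q$, satisfies \eqref{eq:Y}. Let $q_0\in\cp\cup\{\infty\}$ be its value at $z_0$. Taking residues in \eqref{eq:Y}, we get
\begin{equation}\label{eq:exponents}
1-\res Y=
\begin{cases}
(1-p)\ord(q-1)&\text{if }q_0=1,\\
\frac p2\,|\ord q|&\text{if }q_0\in\{0,\infty\},\\
1+\ord q'&\text{otherwise.}
\end{cases}
\end{equation}
The last two expressions are positive. The left-hand side equals $-d$ at the origin, $1-p$ at the zeros of $\p$, and $1$ elsewhere. Taking $z_0=0$, we conclude that $p>1$.

Hence $q$ is transcendental over $N$ whenever $p\le1$. By Lemma \ref{lem:algebraic}, the case $p<1$ cannot occur.

\subsection{The case \texorpdfstring{$p>1$, $p\ne2$}{p>1}}
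Here $E$ is algebraic over $N$, by Lemma \ref{lem:algebraic}. Let $\overline E$ be an algebraic closure of $E$, and let $\overline K$ be the algebraic closure of $K$ in it. Both ${\rm d}/{\rm d}z$ and $\delta_0$ extend to $\overline E$, and they still commute. The constants of ${\rm d}/{\rm d}z$ are still $\cp$, and $\delta_0$ vanishes on $\overline K$.

\begin{lemma}\label{lem:conjugates}
Every automorphism $\sigma$ of $\overline E$ over $N$ sends $q$ to $q$ or to $1/q$.
\end{lemma}
\begin{proof}
The automorphism $\sigma$ commutes with ${\rm d}/{\rm d}z$, so $\delta=\sigma\delta_0\sigma^{-1}$ is a variation, and $\eta=\delta q/(2iq)$ satisfies $\LL\eta=0$. The kernel of $\LL$ in $\overline E$ is a finite-dimensional complex vector space. It is preserved by $\delta_0$, because the coefficients of $\LL$ lie in $K$. Hence $\eta$ is annihilated by a nonzero polynomial in $\delta_0$ with complex coefficients.

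As $\eta$ is algebraic over $\overline K(q)$, it has a Puiseux expansion in $q$ with coefficients in $\overline K$, on which $\delta_0$ acts as $2iq\,\partial/\partial q$. The expansion must therefore be finite. So $\eta\in\overline K(X)$, where $X^m=q$ for some $m\ge1$. This is a differential field, since $X'=2i\theta'X/m$. We have $\delta Y=\sigma\delta_0Y=(p\,\sigma(\cot\theta))'$, and comparison with \eqref{eq:deltaY} gives
\[
p\,\sigma(\cot\theta)-p\,\eta\cot\theta+\eta'/\theta'\in\cp .
\]
Since $\cot\theta=i(q+1)/(q-1)$, it follows that $\tilde q=\sigma q$ belongs to $\overline K(X)$.

We now regard $\tilde q$ as a rational function of $X$, and examine it at a point $X=\xi$, where $\xi\in\overline K\setminus\{0\}$. The polynomial $(X-\xi)'=2i\theta'X/m-\xi'$ does not vanish at this point. Otherwise $X/\xi$ would be a constant, whereas $q$ is transcendental over $K$. Consequently, differentiation preserves regularity at $\xi$ and lowers every nonzero order at $\xi$ by exactly one. For $f$ with at most a simple pole at $\xi$, define $\res f$ as the value of $f\cdot(X-\xi)/(X-\xi)'$ at $X=\xi$. Then $\res(f'/f)=\ord f$ for all nonzero $f\in\overline K(X)$.

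Both $q$ and $\tilde q$ satisfy \eqref{eq:Y}, so both satisfy \eqref{eq:exponents} at $\xi$, now with integer orders. Using $q=X^m$, we see that $1-\res Y$ equals $1-p$ if $\xi^m=1$, and equals $1$ otherwise. Since $p>1$ and $p\ne2$, neither number is a positive integer multiple of $p/2$. Thus $\tilde q$ has no zeros or poles in $\overline K\setminus\{0\}$, which means that $\tilde q=bX^j$ with $b\in\overline K$ and $j\in\mathbb Z$. Comparing signs in \eqref{eq:exponents}, we also see that $b\xi^j=1$ if and only if $\xi^m=1$. Hence $b=1$ and $j=\pm m$.
\end{proof}

By the lemma, $q+1/q$ and $(\theta')^2=-\frac14(q'/q)^2$ belong to $N$, so they are meromorphic in $\cp$ and of order at most $1$. Apply \eqref{eq:exponents} at a point $z_0\in\cp\setminus\{0\}$. The second case cannot occur, because $|\ord q|$ would be the order of a pole of $q+1/q$, and hence an integer. In the other two cases we obtain $\ord q'=0$. So $(\theta')^2$ has neither zeros nor poles away from the origin, and Hadamard's theorem gives
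\[
\theta'(z)^2=Cz^je^{bz}
\]
for some $C,b\in\cp$ and $j\in\mathbb Z$. Since $\theta'>0$ on a real half-line, $b$ is real. The relation $\theta(t_n)=\pi n\sim t_n$ then forces $b=j=0$. Thus $\theta$ is linear, and by \eqref{eq:Y} every pole of $Y$ has residue $p$. The residue at the origin is $d+1$, so $p=d+1$.

\subsection{The case \texorpdfstring{$p=1$}{p=1}}
We must show that $d$ is an integer. Here the extra variation comes from the evenness of $\p$. We have $c_0=2$ and
\[
F_0(\zeta)=\log\frac{1+e^{i\zeta}}{1-e^{i\zeta}},\qquad F_0(\theta)=aF,\qquad\cot\theta=-i\cosh(aF),
\]
where $a=c/2$. In particular, all elements of $E$ are meromorphic in $\hp$.

For $f$ meromorphic in $\hp$ put $f^\sharp(z)=\overline{f(-\bar z)}$, so that $(f^\sharp)'=-(f')^\sharp$. Since $\p$ is real and even, $U^\sharp=e^{-i\pi(d+1)}U$. Therefore
\[
Y^\sharp=-Y,\qquad F^\sharp=\omega F,\qquad\text{where }\omega=e^{i\pi d}.
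\]
It follows that $N^\sharp=N$, and that $\delta f=(\delta_0(f^\sharp))^\sharp$ defines a variation of $N$ with
\[
\delta Y=\big((\cot\theta)^\sharp\big)'=\big(i\cosh(\omega F_0(\theta))\big)' .
\]
Extend $\delta$ to $E$ by Lemma \ref{lem:extend} and write $\delta q/(2iq)=g\circ\theta$. Then $\LL(g\circ\theta)=0$, and \eqref{eq:deltaY} gives
\begin{equation}\label{eq:p1}
g(\zeta)\cot\zeta-g'(\zeta)=i\cosh(\omega F_0(\zeta))+b
\end{equation}
for some constant $b$. Using $F_0'=-1/\sin\zeta$, we solve this equation and find
\[
g=\big(i\omega^{-1}\sinh(\omega F_0)+bF_0+b_1\big)\sin\zeta
\]
with another constant $b_1$. This is an exponential series, because $F_0$ is a power series in $e^{i\zeta}$. By Lemma \ref{lem:rigid}, $g$ is entire, so \eqref{eq:p1} shows that $\cosh(\omega F_0)$ is single-valued near $\zeta=0$. Continuation around this point changes $F_0$ by $\pm2\pi i$. Hence $2\pi i\omega$ is a period of $\cosh$. Thus $e^{i\pi d}=\pm1$ and $d$ is an integer. This completes the proof of Theorem \ref{thm:main}.\qed

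\subsection{Proof of Theorem \ref{thm:minimal}}
Let $p=1$ and let $d$ be an integer. Then $\p$ is differentially algebraic, so the results above apply. By Section \ref{sec:local}, $q$ is transcendental over $N$. Lemma \ref{lem:algebraic} gives $\Lambda=\{0,1,-1\}$, and hence $\nu\ge3$. So $E=K(q)$ has transcendence degree at least $3$ over $\cp(z)$.

On the other hand, \eqref{eq:quadratic} and the relation $\theta'=a\sin\theta/(z^{d+1}\p)$ show that $\cp(z,\p,\p',e^{i\theta})$ is a differential field, and it contains $E$. Therefore $\p$, $\p'$, and $e^{i\theta}$ are algebraically independent over $\cp(z)$. Eliminating the higher derivatives from any algebraic differential equation for $\p$ leaves a rational relation between $z$, $\p$, and $\p'$, which must be trivial. Finally, \eqref{eq:quadratic} expresses $\p''$ as a rational function of $\p$ and $\p'$ that is not affine. So there is no linear equation of order at most two.\qed

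\end{document}
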